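\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\operatorname{Mat}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\kar}{\operatorname{char}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Z}{{\mathbb Z}}

\title{Generating matrix semi-invariants\\ by an explicit Frobenius splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Derksen and Makam proved that, in any characteristic, the semi-invariants of $m$-tuples of $n\times n$ matrices are generated in degree at most $mn^4$, and the invariants under conjugation in degree at most $(m+1)n^4$. We give a short proof of both bounds. A Frobenius splitting, written down as a product of minors, replaces good filtrations, the Cohen--Macaulay property and Hilbert series. The required bound for the null cone is also proved directly.
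\end{abstract}

\maketitle

\section{Introduction}
Throughout, $K$ is an algebraically closed field and $n,m\geq 1$.

\subsection{Degree bounds on invariant rings}
Let a reductive group $G$ act rationally on a finite dimensional vector space $V\neq 0$. The graded algebra $K[V]^G$ has finitely many generators, and one would like to know how large their degrees must be.

\begin{definition}
We write $\beta(K[V]^G)$ for the largest degree in a minimal homogeneous generating set of $K[V]^G$.
\end{definition}

\subsection{Matrix semi-invariants}
Let $\SL_n\times\SL_n$ act on $\M_{n,n}^m$ by
$$(g,g')\cdot(X_1,\dots,X_m)=(gX_1g'^{-1},\dots,gX_mg'^{-1}),$$
and let $R(n,m)$ be the invariant ring. Derksen and Makam proved the following bound in characteristic $0$ in \cite{DM1}, and in general in \cite[Theorem~1.7]{DM2}.

\begin{theorem}[Derksen--Makam]\label{msi}
In every characteristic, $\beta(R(n,m))\leq mn^4$.
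\end{theorem}

\subsection{Matrix invariants}
Let $S(n,m)$ be the invariant ring for the simultaneous conjugation action of $\GL_n$ on $\M_{n,n}^m$. In characteristic $0$, the bound $\beta(S(n,m))\leq n^2$ goes back to Procesi and Razmyslov \cite{Procesi,Razmyslov}. In positive characteristic, Domokos \cite{Domokos2} obtained the bound $O(n^7m^n)$. The first polynomial bound was \cite[Theorem~1.4]{DM2}.

\begin{theorem}[Derksen--Makam]\label{mi}
In every characteristic, $\beta(S(n,m))\leq (m+1)n^4$.
\end{theorem}

\subsection{The earlier proof and the present one}
The proof in \cite{DM2} has three parts. First, $K[\M_{n,n}^m]$ has a good filtration, so $R(n,m)$ is Cohen--Macaulay by a theorem of Hashimoto \cite{Hashimoto}. Second, the good filtration carries Kempf's bound on the degree of the Hilbert series \cite{Kempf} from characteristic $0$ to characteristic $p$. Third, the null cone is defined in low degree by \cite{DM1}. That result rests on the determinantal description of all semi-invariants and on the regularity lemma of Ivanyos, Qiao and Subrahmanyam \cite{IQS}, which they proved with division algebras.

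We use none of these results. A Frobenius splitting of $R(n,m)$ can do the work of the first two parts (Section~\ref{sec:comp}), and we write one down (Section~\ref{sec:split}). We prove what we need of the third part in Section~\ref{sec:null}. The only theorem of invariant theory that we quote is the classical Theorem~\ref{classical}.

The existence of a splitting already follows from Hashimoto's theorem and the good filtration. To our knowledge, the explicit splitting and this route to Theorem~\ref{msi} are new. The sources of the individual techniques are given where they are used. We do not reprove the Cohen--Macaulay property, or the bounds in \cite{DM2} for other quivers.

\section{Computational invariant theory}\label{sec:comp}

\begin{definition}
A vector $v\in V$ belongs to the \emph{null cone} if $f(v)=0$ for every homogeneous $f\in K[V]^G$ of positive degree.
\end{definition}

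\begin{definition}
A \emph{Frobenius splitting} of a commutative ring $R$ of characteristic $p>0$ is an additive map $\varphi:R\to R$ with $\varphi(1)=1$ and $\varphi(f^ph)=f\varphi(h)$ for all $f,h\in R$.
\end{definition}

For the following theorem, see \cite[Theorems~3.4 and~3.5]{Newstead}.

\begin{theorem}[Hilbert, Nagata, Haboush]\label{classical}
The algebra $K[V]^G$ is finitely generated, and the quotient map $V\to\Spec K[V]^G$ is surjective.
\end{theorem}

The next proposition is a form of a standard degree estimate for the Frobenius closure and tight closure of parameter ideals; compare \cite{Smith,BF}.

\begin{proposition}\label{bound}
Let $\kar K=p>0$. Suppose that $R=K[V]^G$ has a Frobenius splitting $\varphi$, and that the null cone is the zero set of the homogeneous invariants of some degree $e>0$. Then $\beta(R)\leq e\dim V$.
\end{proposition}

\begin{proof}
Let $N=\dim V$, and choose general invariants $f_1,\dots,f_N$ of degree $e$. Outside the null cone, each $f_j$ in turn lowers the dimension of the common zero set. So only finitely many common zeros lie outside the null cone, and by homogeneity there are none. By Theorem~\ref{classical}, the $f_j$ have just one common zero in $\Spec R$, and $R/(f_1,\dots,f_N)$ is finite dimensional. Hence, for some $b$, the $K[f_1,\dots,f_N]$-module $R$ is generated by homogeneous elements of degree $\leq b$.

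Let $h\in R$ be homogeneous of degree $>Ne$, and choose $q=p^k>b$. Write $h^q$ as a sum of terms $f_1^{a_1}\cdots f_N^{a_N}g$ of degree $q\deg h$, where $g\in R$ is homogeneous of degree $\leq b$. In each term we have
$$e(a_1+\dots+a_N)\geq q(Ne+1)-b>qNe,$$
so some $a_j\geq q$. Thus $h^q=\sum_jf_j^qh_j$ with $h_j\in R$. Applying $\varphi$ to this equation $k$ times gives
$$h=\sum_{j=1}^N f_j\,\varphi^k(h_j).$$
Taking homogeneous components, we see that $h$ is a polynomial in invariants of smaller degree.
\end{proof}

\section{A Frobenius splitting of $R(n,m)$}\label{sec:split}
From now on $V=\M_{n,n}^m$, and the coordinates on $V$ are the entries $x_{i,a,b}$ of the matrices $X_i$. In this section we prove:

\begin{proposition}\label{split}
If $\kar K=p>0$, then $R(n,m)$ has a Frobenius splitting.
\end{proposition}

\begin{definition}
Fix $a,a'\in\{1,\dots,n\}$ with $|a-a'|=1$. For $t\in K$, let $u_t:V\to V$ add $t$ times row $a'$ to row $a$ in every $X_i$. We call $u_t$, and the analogous map for columns, an \emph{adjacent operation}.
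\end{definition}

The elementary matrices with $|a-a'|=1$ generate $\SL_n$. So $h\in K[V]$ lies in $R(n,m)$ if and only if $h\circ u_t=h$ for all adjacent operations.

\begin{lemma}\label{F}
For odd $m$, there is a homogeneous polynomial $F\in K[V]$ such that:
\begin{enumerate}
\item for some monomial order, the leading term of $F$ is the product of all $mn^2$ variables;
\item for every adjacent operation, $F\circ u_t$ has degree at most $1$ in $t$.
\end{enumerate}
\end{lemma}

Condition (1) is a known way to split a polynomial ring; see \cite[\S1.3]{BK} and \cite{Knutson}. Condition (2) is modelled on Mathieu's canonical splittings \cite{Mathieu}, \cite[Chapter~4]{BK}. Products of minors of other block matrices are used to build splittings in \cite{LT}, and staircase minors similar to ours occur in the theory of cluster algebras \cite{GSV}.

\begin{proof}
Form the square block bidiagonal matrices
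$$
A=\begin{pmatrix}X_1&X_2&&\\&X_3&\ddots&\\&&\ddots&X_{m-1}\\&&&X_m\end{pmatrix},\qquad
B=\begin{pmatrix}X_1&&&\\X_2&X_3&&\\&\ddots&\ddots&\\&&X_{m-1}&X_m\end{pmatrix}.
$$
For $1\leq k\leq n-1$, let $A_k$ be $A$ with its first $k$ columns and last $k$ rows deleted. Let $B_k$ be $B$ with its first $k$ rows and last $k$ columns deleted. Define
$$F=\prod_{i=1}^m\det X_i\ \prod_{k=1}^{n-1}\det A_k\,\det B_k.$$

(1) List the variables in decreasing order by reading $X_1$ row by row, then $X_2$, and so on, and use the lexicographic order. The diagonal entries of $X_i$, $A_k$ and $B_k$ are the variables $x_{i,a,b}$ with the following values of $b-a$:
$$
\begin{array}{c|ccc}
 & X_i & A_k & B_k\\ \hline
i\text{ odd} & 0 & k & -k\\
i\text{ even} & 0 & k-n & n-k
\end{array}
$$
So every variable occurs on exactly one of these diagonals. In each of these matrices, a diagonal entry is larger than all other variables lying weakly below it and weakly to its right. By expansion along the first row and induction, the leading term of each determinant is the product of its diagonal entries. This proves (1).

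(2) A row operation $u_t$ fixes each $\det X_i$. It acts on $A$ and $B$ by adding $t$ times row $a'$ to row $a$ within every block row. Doing this in one block row can change a minor only if the minor uses row $a$ of that block row but not row $a'$. The only incomplete block row of $A_k$ is the last, which keeps rows $1,\dots,n-k$. The only incomplete block row of $B_k$ is the first, which keeps rows $k+1,\dots,n$. Hence the only factor of $F$ that can change is $\det A_{n-a}$ if $a'=a+1$, and $\det B_{a-1}$ if $a'=a-1$. This factor is affected through a single row, so it has degree at most $1$ in $t$.

Transposing every $X_i$ interchanges $\det A_k$ and $\det B_k$ and so fixes $F$. This gives (2) for column operations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{split}]
First let $m$ be odd, and take $F$ from Lemma~\ref{F}. Write $\partial_x=\partial/\partial x$, and consider the operator
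$$D=\prod_x\frac{\partial_x^{\,p-1}}{(p-1)!},$$
where $x$ runs over all the variables. It has three properties.

(a) \emph{For $f,h\in K[V]$, we have $D(f^ph)=f^pD(h)$, and $D(h)$ is a $p$-th power.} Derivations kill $p$-th powers, which gives the first claim. For the second, $D$ kills a monomial unless all its exponents are $\equiv-1 \pmod p$, and in that case the exponents of the result are divisible by $p$.

(b) \emph{$D(F^{p-1})=1$.} By Lemma~\ref{F}(1), the monomial $\prod_xx^{p-1}$ has coefficient $1$ in $F^{p-1}$. Any other monomial of the same degree has an exponent less than $p-1$, and is killed by $D$.

(c) \emph{$D(h\circ u_t)=D(h)\circ u_t$.} The map $u_t$ is a composition of substitutions $x\mapsto x+ty$, where $x$ and $y$ are distinct variables. By the chain rule, moving $D$ past such a substitution replaces $\partial_y$ by $\partial_y+t\partial_x$. This does not change $D$, because $\partial_x^{\,p}=0$ and so $\partial_x^{\,p-1}(\partial_y+t\partial_x)^{p-1}=\partial_x^{\,p-1}\partial_y^{\,p-1}$.

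By (a) and (b), the formula
$$\varphi(h)=\big(D(F^{p-1}h)\big)^{1/p}$$
defines a Frobenius splitting of $K[V]$. We claim that it preserves $R(n,m)$. For $h\in R(n,m)$ and an adjacent operation $u_t$, property (c) gives
$$\big(\varphi(h)\circ u_t\big)^p=D\big((F\circ u_t)^{p-1}h\big)\qquad\text{for all }t\in K.$$
The left side is a polynomial in $t^p$. The right side has degree at most $p-1$ in $t$, by Lemma~\ref{F}(2). So neither side depends on $t$, and $\varphi(h)\circ u_t=\varphi(h)$. This proves the claim.

If $m$ is even, restrict the splitting of $R(n,m+1)$ to the subring $R(n,m)$, and follow it by the substitution $X_{m+1}=0$.
\end{proof}

\section{The null cone}\label{sec:null}
In this section the characteristic is arbitrary. For $X\in V$ and $T\in\M_{d,d}^m$, put
$$M_X(T)=T_1\otimes X_1+\dots+T_m\otimes X_m.$$
As $T$ varies, $M_X(T)$ runs over all $d\times d$ block matrices whose blocks lie in the span of $X_1,\dots,X_m$. For fixed $T$, the function $X\mapsto\det M_X(T)$ is a homogeneous invariant of degree $nd$.

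\begin{proposition}\label{null}
The null cone of $V$ is the zero set of the invariants $\det M_X(T)$ with $T\in\M_{n,n}^m$. These have degree $n^2$.
\end{proposition}

This is a slightly weaker form of the null cone theorem of \cite{DM1}, and the descent on $d$ below is taken from there. Fix $X$, write $M(T)=M_X(T)$, and define
$$c(d)=\min\{\dim\ker M(T)\mid T\in\M_{d,d}^m\}.$$

The first lemma is the regularity lemma of \cite{IQS}. We prove it by computing the weight of the scalar matrices, as in the familiar obstruction to universal bundles on moduli spaces.

\begin{lemma}\label{reg}
The number $c(d)$ is divisible by $d$.
\end{lemma}

\begin{proof}
Let $r=nd-c(d)$ be the rank of $M(T)$ for general $T$. We may assume $r>0$. Take the wedge product of $r$ columns of $M(T)$ that are independent for general $T$, and divide it by the greatest common divisor of its coordinates. This gives a polynomial map
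$$\omega:\M_{d,d}^m\to\textstyle\bigwedge^r(K^d\otimes K^n)$$
with two properties: its coordinates have no common factor, and $\omega(T)$ spans $\bigwedge^r\im M(T)$ for general $T$. By unique factorization, these properties determine $\omega$ up to a constant factor.

Let $g\in\GL_d$ act on $K^d\otimes K^n$ as $g\otimes I$. Then $\im M(T)=g\cdot\im M(g^{-1}Tg)$, so the map $T\mapsto g\cdot\omega(g^{-1}Tg)$ has the same two properties. It therefore equals $\chi(g)\omega$ for a constant $\chi(g)$. Now $\chi$ is a rational character of $\GL_d$, so $\chi=\det^k$ for some $k\in\Z$. Taking $g=\lambda I$ gives $\lambda^r=\lambda^{dk}$ for all $\lambda\in K^*$. Hence $r=dk$.
\end{proof}

The second lemma is a dimension count of the kind used for general representations of quivers; compare \cite{CB}.

\begin{lemma}\label{count}
If $X$ is not in the null cone, then $c(d)\leq n^2/4$ for all $d$.
\end{lemma}

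\begin{proof}
For a subspace $U\subseteq K^n$, let $U'=\sum_iX_iU$. We claim that $\dim U'\geq\dim U$. Suppose instead that $l=\dim U'<\dim U=k$. After acting by $\SL_n\times\SL_n$, we may assume that the lower left $(n-l)\times k$ corner of every $X_i$ is zero. Multiply the first $l$ rows by $t^{n-l}$ and the others by $t^{-l}$. Multiply the first $k$ columns by $t^{k-n}$ and the others by $t^k$. This is the action of an element of $\SL_n\times\SL_n$, and it multiplies every entry outside the corner by a positive power of $t$. So $0$ is in the orbit closure of $X$, and $X$ is in the null cone. This contradiction proves the claim.

Now consider
$$Z=\{(T,v)\in\M_{d,d}^m\times(K^n)^d\mid M(T)v=0\}.$$
Projecting to $T$ shows that $\dim Z\geq md^2+c(d)$. On the other hand, the tuples $v=(v_1,\dots,v_d)$ that span a subspace $U$ of dimension $k$ form a variety of dimension $k(n-k)+kd$. For such a $v$, the $a$-th component of $M(T)v$ is $\sum_{i,b}(T_i)_{a,b}X_iv_b$. So the linear map $T\mapsto M(T)v$ has image $(U')^d$, and by the claim its kernel has dimension at most $md^2-kd$. Hence $\dim Z\leq md^2+\max_kk(n-k)\leq md^2+n^2/4$.
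\end{proof}

\begin{lemma}\label{descend}
If $c(d+1)=0$, then $c(d)\leq n-1$.
\end{lemma}

\begin{proof}
Choose $T\in\M_{d+1,d+1}^m$ with $M(T)$ invertible. Delete one row and one column so that the remaining matrix is still invertible. Then delete the other $n-1$ rows of that block row and the other $n-1$ columns of that block column. What is left is $M(T')$ for some $T'\in\M_{d,d}^m$, and its rank is at least $n(d+1)-1-2(n-1)=nd-(n-1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{null}]
Let $X$ lie outside the null cone. By Lemmas~\ref{reg} and~\ref{count}, $c(d)=0$ for all large $d$. If $d\geq n$ and $c(d+1)=0$, then $c(d)=0$ by Lemmas~\ref{reg} and~\ref{descend}. By downward induction $c(n)=0$, so $\det M_X(T)\neq0$ for some $T\in\M_{n,n}^m$.
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{msi}]
If $\kar K>0$, then Propositions~\ref{split} and~\ref{null} allow us to apply Proposition~\ref{bound} with $e=n^2$. Since $\dim V=mn^2$, we get $\beta(R(n,m))\leq mn^4$.

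Now let $\kar K=0$. For a form $h$ of degree $j$, the identities $h\circ u_t=h$, read as polynomial identities in $t$, are a system of linear equations with integer coefficients that does not depend on the field. Let $L_j$ be its lattice of integer solutions. Over an algebraically closed field $k$, the solution space is the degree $j$ part of $R(n,m)$. It equals $L_j\otimes k$ in characteristic $0$, and also in all but finitely many positive characteristics, since the rank of an integer matrix drops modulo only finitely many primes.

Fix $j>mn^4$, and choose a prime $p$ for which this equality holds in all degrees $\leq j$. By the case already proved, the multiplication map
$$\bigoplus_{0<i<j}L_i\otimes L_{j-i}\longrightarrow L_j$$
becomes surjective over $\overline{\mathbb F}_p$. The rank of an integer matrix in characteristic $0$ is at least its rank modulo $p$, so the map becomes surjective over $K$ as well. Thus no generator of degree $j$ is needed.
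\end{proof}

\begin{proof}[Proof of Theorem~\ref{mi}]
We follow the reduction of Domokos \cite{Domokos1}. For $f\in R(n,m+1)$, the function $f(I,X_1,\dots,X_m)$ is invariant under conjugation by $\SL_n$, and hence by $\GL_n$. This defines a homomorphism $R(n,m+1)\to S(n,m)$ that does not increase degrees.

Given $h\in S(n,m)$, put
$$f(X_0,X_1,\dots,X_m)=h\big(\adj(X_0)X_1,\dots,\adj(X_0)X_m\big),$$
where $\adj$ denotes the adjugate matrix. An element $(g,g')\in\SL_n\times\SL_n$ conjugates each $\adj(X_0)X_i$ by $g'$. So $f$ lies in $R(n,m+1)$, and it maps to $h$. The homomorphism is therefore surjective, and $\beta(S(n,m))\leq\beta(R(n,m+1))\leq(m+1)n^4$.
\end{proof}

\begin{remark}
For $n\geq2$, the null cone is already defined in degree $n(n-1)$ by \cite{DM1}. Using this in place of Proposition~\ref{null}, the same proof gives the refinement $\beta(R(n,m))\leq mn^3(n-1)$ noted in \cite{DM2}.
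\end{remark}

\end{document}
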